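# Low-temperature series of the square lattice Ising model to all orders in the field: A study based on the Kac–Ward operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** The asymptotic form of the low-temperature series coefficients of the square lattice Ising model is known in a zero field and in the imaginary field $i(\pi/2)k_BT$, where the free energy is exactly solved. We extend the imaginary-field result to every order in the field, for both the free energy and the partition function. The $k$-th field derivative of the $n$-th coefficient is asymptotic to $(-1)^{n+k-1}A_k(\sqrt2+1)^{2n}n^{9k/8-2}$. The amplitude $A_k$ is expressed through Brownian loops and is proved to be positive. The case $k=2$ proves the susceptibility exponent $5/4$ conjectured by Matveev and Shrock. In both fields we also show that no field derivative is singular on the critical circle except at the Fisher-zero accumulation point of smallest modulus.

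## I. INTRODUCTION

The square lattice Ising model has been solved for two values of the magnetic field: zero, by Onsager [1], and $i(\pi/2)k_BT$, by Lee and Yang [2]. For other values, series expansions remain a principal tool [3].

We take the Hamiltonian $H=J\sum_{\langle xy\rangle}s_xs_y-H_{\rm ex}\sum_xs_x$ with $J<0$, and write $z=e^{2\beta J}$, $u=z^2$, $h=\beta H_{\rm ex}$ and $\mu=e^{-2h}$. For $N$ spins with "+" boundary conditions, the reduced partition function is a sum over the sets $Y$ of reversed spins,

$$\Xi=\sum_Y z^{|\partial Y|}\prod_{x\in Y}\mu_x ,\tag{1}$$

where the field may depend on the site. In a uniform field the low-temperature series are

$$f=\lim_{N\to\infty}\frac{\ln\Xi}{N}=\sum_{n\ge1}a_{2n}(h)u^n,\qquad e^f=1+\sum_{n\ge1}b_{2n}(h)u^n .\tag{2}$$

Put $z_c=\sqrt2-1$ and $u_c=z_c^2$. Siudem, Fronczak and Fronczak [4] gave combinatorial formulas for the zero-field coefficients, and Kotesovec recorded closed asymptotic forms for zero-field series [5]. Li, Wang and Yang [6] used the density of Fisher zeros to show that $a_{2n}(0)$ is of order $u_c^{-n}n^{-3}$ and that

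$$a_{2n}(i\pi/2)\sim\frac{(-1)^{n-1}}{2\sqrt2\,\pi}\,u_c^{-n}n^{-2}.\tag{3}$$

They found numerically the same form for $b_{2n}(i\pi/2)$, with constant $0.105$. Their method needs the exact free energy, so it does not describe the dependence on $h$.

At $h=i\pi/2$ the first field derivative is also known exactly [2,7]:

$$M=1+\partial_hf=(1+u)^{1/2}(1-u)^{-1/4}(1+6u+u^2)^{-1/8}.\tag{4}$$

The second derivative is not. From its series to order $u^{23}$, Matveev and Shrock [8] estimated a divergence at $u=-u_c$ with exponent $1.25\pm0.01$ and inferred the value $5/4$. We know of no proof of this value and of no result for higher derivatives.

Here we prove that, for every fixed $k\ge0$ and $n\to\infty$,

$$\boxed{\;\partial_h^ka_{2n}\big|_{h=i\pi/2}\sim(-1)^{n+k-1}A_k\,(\sqrt2+1)^{2n}\,n^{9k/8-2},\qquad A_k>0.\;}\tag{5}$$

Equation (3) is the case $k=0$, and $k=1$ follows from Eq. (4). The new cases are all $k\ge2$.

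We use the Kac–Ward formula [9] in the loop form of Kager, Lis and Meester [10], who also proved the norm bound quoted below. We show that near $u=-u_c$ a spin acts as the parity of the winding of random walk loops. Such winding fields have been studied for loop soups [11–13]. Their connection with this Ising singularity appears to be new.

Section II sets up the Kac–Ward operator. Section III treats the convergence radius in both fields, and Sec. IV derives Eq. (5) and its analogue for $b_{2n}$. Section V contains a summary and discussion.

## II. KAC–WARD OPERATOR OF THE SQUARE LATTICE ISING MODEL

Throughout, $k$ is fixed and distances are taken in the maximum norm. The positive constants $C,c$ may change from line to line, but never depend on the positions of the spins.

### A. Spins as defects

Let the background be $\mu_0=\pm1$, that is, $h=0$ or $i\pi/2$. Put $\chi_1=1+\partial_hf$ and $\chi_k=\partial_h^kf$ for $k\ge2$. Then

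$$\chi_k=\sum_{x_2,\dots,x_k}\kappa(X),\qquad \kappa(X)=\sum_{\Pi}(-1)^{|\Pi|-1}(|\Pi|-1)!\prod_{I\in\Pi}\Big\langle\prod_{i\in I}s_{x_i}\Big\rangle ,\tag{6}$$

where $X=(x_1,\dots,x_k)$ and $\Pi$ runs over the partitions of $\{1,\dots,k\}$. At each order in $u$ the sum is finite.

Place the spins on the faces of $\mathbb Z^2$. Let $A$ be the set of faces occurring an odd number of times in $X$, and write $s_A=\prod_is_{x_i}$. Inserting $s_A$ in Eq. (1) reverses the sign of $\mu_x$ on $A$. We call these faces defects.

Choose edge signs $\tau$ whose product around each face $x$ is $\mu_x$. Then $\Xi$ is the generating function of even subgraphs with edge weights $z\tau$.

Let $e_0,\dots,e_3$ be the unit vectors in cyclic order, and $(T_j\psi)(v)=\tau_{v-e_j,v}\,\psi(v-e_j)$. On $\ell^2(\mathbb Z^2;\mathbb C^4)$ define

$$\Lambda_A=SK,\qquad S={\rm diag}(T_0,T_1,T_2,T_3),\qquad K=\begin{pmatrix}1&1&0&-1\\1&1&1&0\\0&1&1&1\\-1&0&1&1\end{pmatrix}.\tag{7}$$

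Conjugation by ${\rm diag}(e^{i\pi j/4})$ turns $K$ into the usual matrix of half turning angles. Its eigenvalues are $1\pm\sqrt2$, so $\|\Lambda_A\|=1/z_c$.

The Kac–Ward formula states that $\Xi^2=\det(1-z\Lambda)$ on a finite rectangle [9,10]. Put $G_A=(1-z\Lambda_A)^{-1}$ and $t_A(v)={\rm tr}\,G_A(v,v)$, which does not depend on the choice of $\tau$. Expanding the logarithm of the determinant gives

$$u\,\partial_u\ln\langle s_A\rangle=-\frac14\sum_v\,[t_A(v)-t_\emptyset(v)].\tag{8}$$

### B. A positivity estimate

Write $z=rz_ce^{i\varphi}$ with $1/2\le r\le1$, and set

$$\gamma_x=\begin{cases}4\sin^4\varphi,&\mu_x=1,\\ 4(1-\sin^4\varphi),&\mu_x=-1.\end{cases}$$

Suppose that every vertex of a set $D$ lies within a fixed distance of a face with $\gamma_x\ge\gamma$. We claim that

$$\gamma\,\|1_D\psi\|^2\le C\,{\rm Re}\,\langle\psi,(1-z\Lambda_A)\psi\rangle .\tag{9}$$

The right-hand side is affine in $r$ and nonnegative at $r=0$, so it suffices to take $r=1$. Let $P$ be the projector onto the top eigenspace of $K$. Then $z_cK=P-u_c(1-P)$, and

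$$2\,{\rm Re}\,\langle\psi,(1-z\Lambda_A)\psi\rangle=\|(1-z\Lambda_A)\psi\|^2+(1-u_c^2)\|(1-P)\psi\|^2 .$$

This quantity therefore controls both $\|(1-P)\psi\|^2$ and $\|(1-e^{i\varphi}S)P\psi\|^2$.

The components of $P\psi$ have the form $p_1\cos(\pi j/4)+p_2\sin(\pi j/4)$, with $p(v)\in\mathbb C^2$. In terms of the Pauli matrices,

$$\|(1-e^{i\varphi}S)P\psi\|^2=\sum_v\Big(|p(v+e_0)-\tau e^{i\varphi\sigma_3}p(v)|^2+|p(v+e_1)-\tau e^{i\varphi\sigma_1}p(v)|^2\Big).$$

Transport around a face $x$ gives a matrix $U\in SU(2)$ with trace $\mu_x(2-4\sin^4\varphi)$. Hence $|(1-U)p|^2=\gamma_x|p|^2$. At a corner of $x$, the quantity $\gamma_x|p|^2$ is thus at most four times the sum of the four edge terms. Transport from that corner along paths of bounded length proves Eq. (9).

### C. Clustering

Suppose that, for some length $\xi\ge1$ and all $A$ with $|A|\le k$,

$$\|G_A\|\le C\xi^2,\qquad |G_A(v,v')|\le C\xi^Ce^{-c\,{\rm dist}(v',\{v\}\cup A)/\xi}.\tag{10}$$

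If $A$ and $A'$ coincide within distance $R$ of $v$, then

$$|t_A(v)-t_{A'}(v)|\le C\xi^Ce^{-cR/\xi}.\tag{11}$$

For bounded $R$ this follows from the norm bound. Otherwise choose the signs $\tau$ to agree in the common region. Take a box $Q$ centred at $v$, of radius between $R/4$ and $R/2$, whose boundary is at distance at least $cR$ from $A$. Such a box exists because $|A|\le k$. Equation (11) is then the $(v,v)$ entry of

$$1_QG_{A'}-G_A1_Q=zG_A[1_Q,\Lambda_A]G_{A'}.$$

Let $A=A_1\cup A_2$, with the two parts at distance $\rho$. At each $v$, pair the terms of $t_A-t_{A_1}-t_{A_2}+t_\emptyset$ so that each pair differs by the part farther from $v$. Apply Eq. (11), sum over $v$, and integrate Eq. (8) from $0$ to $u$. The Schwarz lemma absorbs the factor $1/u$ near the origin. If Eq. (10) holds along the segment of integration, we obtain

$$|\ln\langle s_A\rangle|\le C\xi^C,\qquad \left|\ln\frac{\langle s_A\rangle}{\langle s_{A_1}\rangle\langle s_{A_2}\rangle}\right|\le C\xi^Ce^{-c\rho/\xi}.\tag{12}$$

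The following observation converts such bounds into bounds on cumulants. A list of diameter $\rho>0$ splits into two sublists at distance at least $\rho/k$, and its cumulant vanishes if all moments factorize across the split. If the moments are bounded by $m\ge1$ and factorize with relative error $\epsilon\le1$, the cumulant is therefore $O(m^k\epsilon)$.

## III. CONVERGENCE RADIUS IN THE TWO FIELDS

The result of this section is the following. *For $\mu_0=\pm1$ and every $k\ge1$, the series $\chi_k$ converges for $|u|<u_c$. It continues analytically across every point of the circle $|u|=u_c$ other than $\mu_0u_c$.* The excluded point is the accumulation point of Fisher zeros singled out in Ref. [6].

Fix $u_0\ne\mu_0u_c$ with $|u_0|\le u_c$. We first show that $\|G_A\|\le C$ on the segment $[0,u_0]$.

Away from the circle this follows from $\|\Lambda_A\|=1/z_c$. If $|u_0|=u_c$, then $\gamma_x$ is a positive constant on all background faces. Every vertex lies within distance $k+1$ of such a face, so Eq. (9) applies with $D=\mathbb Z^2$ and gives the bound. A Neumann series extends it to a neighbourhood of the segment.

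Conjugation by $e^{c|v-v'|}$ changes $\Lambda_A$ by $O(c)$ in norm. For small $c$ it follows that $|G_A(v,v')|\le Ce^{-c|v-v'|}$, which is the Combes–Thomas argument [14]. Thus Eqs. (10)–(12) hold with $\xi=1$.

The moments are then analytic and bounded, and the cumulants decay exponentially with the diameter. The sum in Eq. (6) converges uniformly near the segment, which proves the statement.

## IV. RESULTS OF THE IMAGINARY-FIELD CASE

We now take $\mu_0=-1$. The main results are the singular form (31), the amplitudes (32) and the partition function asymptotics (33).

Define

$$\xi=|1+u/u_c|^{-1/2},\qquad \lambda=-\frac{1+6u+u^2}{u}=4\sqrt2\,(1+u/u_c)\,[1+O(\xi^{-2})].\tag{13}$$

We consider $|u|<u_c$ and $\xi\ge\xi_0$, with $\xi_0$ a large constant. Then $|\arg\lambda|\le2\pi/3$.

Estimates that involve only $\lambda$ will be proved for small $\lambda$ in any sector $|\arg\lambda|\le\theta<\pi$, with $\xi$ of order $|\lambda|^{-1/2}$. For these we use the two-constants theorem in the following form. Suppose an analytic function is bounded by $1$ for $1/2<|\lambda'/\lambda|<2$ in a slightly wider sector, and by $\epsilon$ on the real segment of that region. Then it is bounded by $\epsilon^c$ at $\lambda$.

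### A. Reduction to a scalar operator

Put $L=\sum_jT_j^2$ and $\Delta_A=4+L$. The operator $\Delta_A$ is real, symmetric and nonnegative.

Without defects, $T_0T_1=-T_1T_0$. The algebra with this relation is faithfully represented by the family $T_0=w_0\sigma_3$, $T_1=w_1\sigma_1$. In these representations $\Lambda$ is an $8\times8$ matrix and $L$ is a scalar. We compute $\det(1-z\Lambda)$.

Conjugation by $\sigma_2$ shows that $\Lambda$ is similar to $-\Lambda$. It is also similar to $-\Lambda^{-1}$. Indeed, $K^{-1}=-EKE$ with $E={\rm diag}(1,-1,1,-1)$, and the map $\psi\mapsto(\psi_2,\psi_3,-\psi_0,-\psi_1)$ commutes with $K$ and conjugates $S$ to $S^{-1}$. Since $\det\Lambda=1$, the determinant is a palindromic quartic in $u$.

Summing over cyclic sequences of directions gives

$${\rm Tr}\,\Lambda^2=2L,\qquad {\rm Tr}\,\Lambda^4=2[(L^2-4)-4L+8].$$

The three terms in the bracket come from sequences using at most two, exactly three, and all four directions. These traces fix the quartic:

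$$\det(1-z\Lambda)=(1-u)^2[(1+u)^2-uL]=-u(1-u)^2(\lambda+\Delta).\tag{14}$$

This is the integrand of the Lee–Yang free energy.

By the Cayley–Hamilton theorem, $B=(\lambda+\Delta)(1-z\Lambda)^{-1}$ is a $4\times4$ matrix whose entries are finite combinations of monomials $T_0^aT_1^b$. The coefficients are bounded near $u=-u_c$. The part of ${\rm tr}\,B$ with $a$ and $b$ both even is half of the $8\times8$ trace. By Eq. (14) it equals

$$\alpha(\lambda+\Delta)-u\lambda',\qquad \alpha=4-u\,\partial_u\ln[u(1-u)^2],\quad \lambda'=d\lambda/du.\tag{15}$$

Define $B_A$ by the same combination of monomials, using the $T_j$ of the configuration with defects. Anticommutation now fails only on the defect faces. Hence $(1-z\Lambda_A)B_A=\lambda+\Delta_A+V_0$, where $V_0$ is bounded and $V_0=1_DV_01_D$. Here $D$ is the set of vertices within a fixed distance $r_0$ of $A$.

It is useful to add an absorbing potential on $D$. With $g=(\lambda+\Delta_A+1_D)^{-1}$ and $V=V_0-1_D$, we have

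$$G_A=B_Ag-G_AVg .\tag{16}$$

### B. Estimates of the Green functions

Consider the continuous-time walk that makes each of the four steps $2e_j$ at rate one. The entries of $e^{-s\Delta_A}$ are expectations of products of signs along this walk.

A closed path has an even number of steps, and each $2\times2$ block has background sign $+1$. The sign of a closed path is therefore $(-1)^{N_A}$, where $N_A$ counts the defects around which it winds an odd number of times.

For $\lambda>0$, the entries of $g$ and of $\hat g_A=(\lambda+\Delta_A)^{-1}$ are bounded in modulus by those of the unsigned Green function $g_0$. The latter satisfies

$$g_0(v,v)\ge c\ln\xi,\qquad \|g_0\delta_v\|\le C\xi,\qquad g_0(v,v')\le C\xi^2e^{-c|v-v'|/\xi}.$$

In a sector, $|\lambda+x|\ge c(|\lambda|+x)$ for $x\ge0$. The spectral theorem and the two-constants theorem then give

$$\|g\|\le C\xi^2,\qquad \|g\delta_v\|+\|\hat g_A\delta_v\|\le C\xi,\qquad |g(v,v')|\le C\xi^2e^{-c|v-v'|/\xi}.\tag{17}$$

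A better bound holds near the defects. Let $d$ be the smallest distance between two faces of $A$, with $d=\infty$ if $|A|=1$. There is a $\delta\in(0,1/4]$ such that, for $y\in D$,

$$|g(y,y)|\le C,\qquad \|g\delta_y\|\le C\xi\eta,\qquad \eta=\min\{1/\ln\xi,\ \min(d,\xi)^{-\delta}\}.\tag{18}$$

By the spectral theorem it suffices to prove this for $\lambda>0$. Put $\psi=g\delta_y$. Dropping the signs and all absorption except at $y$ gives

$$|\psi(v)|\le\frac{g_0(v,y)}{1+g_0(y,y)}\le1 .$$

This proves the first bound, and the second with $1/\ln\xi$ in place of $\eta$.

For the power law we use Widman's hole-filling argument [15]. The quadratic form of $\lambda+\Delta_A+1_D$ at $\psi$ is a sum of nonnegative site and bond terms, with total $\psi(y)\le1$. Let $\mathcal E(R)$ be the part carried by sites and bonds at distance at least $R$ from $y$.

Take $R$ even, larger than a constant, and at most $d/4$. Every square circuit of the walk centred at $y$ with radius in $[R,2R]$ encloses exactly one defect, so its sign is $-1$. The lowest eigenvalue of such a circuit of length $m$ is $2-2\cos(\pi/m)$. Consequently

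$$\sum_{R\le|v-y|\le2R}\psi(v)^2\le CR^2\,[\mathcal E(R)-\mathcal E(4R)].$$

Let $\omega$ rise linearly from $0$ at radius $R$ to $1$ at radius $2R$. Pairing the equation for $\psi$ with $\omega^2\psi$ bounds the quadratic form at $\omega\psi$ by $CR^{-2}$ times the sum on the left. Hence

$$\mathcal E(4R)\le C[\mathcal E(R)-\mathcal E(4R)].$$

Iteration gives $\mathcal E(R)\le CR^{-4\delta}$ for $R\le d$. Finally, $\lambda\|\psi\|^2\le\mathcal E(R)+C\lambda R^2$, and the choice $R=\min(d,\xi)^{1/2}$ proves Eq. (18).

We return to $G_A$. Near $u=-u_c$ the angle $\varphi$ is close to $\pm\pi/2$, and the defects have $\mu_x=1$. Thus Eq. (9) holds on $D$ with $\gamma\ge c$. Applying it to vectors of the form $G_A^*\phi$ gives $\|G_A1_D\|^2\le C\|G_A\|$.

Equations (16) and (17) now imply $\|G_A\|\le C\xi^2+C\xi\|G_A\|^{1/2}$. Therefore

$$\|G_A\|\le C\xi^2,\qquad \|G_A1_D\|\le C\xi .\tag{19}$$

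Equations (16), (17) and (19) establish Eq. (10). Since $\xi(tu)\le\sqrt2\,\xi(u)$ for $0\le t\le1$, these bounds and Sec. III cover the whole segment $[0,u]$. So Eq. (12) holds with the length $\xi$ of Eq. (13).

Next take the diagonal trace of Eq. (16). As $g$ only connects vertices that are congruent modulo 2, Eq. (15) gives

$$t_A(v)=\alpha-u\lambda'g(v,v)-\alpha1_D(v)g(v,v)-{\rm tr}\,(G_AVg)(v,v).$$

By Eqs. (18) and (19), the last two terms sum over $v$ to $O(\xi^2\eta)$. Replacing $g$ by $\hat g_A$ costs ${\rm Tr}(\hat g_A1_Dg)$, which is also $O(\xi^2\eta)$. Equation (8) becomes

$$\partial_u\ln\langle s_A\rangle=\frac{\lambda'}4\sum_v(\hat g_A-\hat g_\emptyset)(v,v)+O(\xi^2\eta).\tag{20}$$

### C. Relation with random walk loops

For $\lambda>0$ define a measure on closed paths by

$$\nu_\lambda=\frac14\sum_v\int_0^\infty\frac{ds}{s}\,e^{-\lambda s}\,p_s\,\mathbb P_{v,s}.$$

Here $p_s\sim1/(4\pi s)$ is the return probability, and $\mathbb P_{v,s}$ is the law of the walk from $v$ conditioned to be at $v$ at time $s$. Put $m_A=\exp[2\nu_\lambda(N_A\text{ odd})]$. Then

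$$\partial_\lambda\ln m_A=\frac14\sum_v(\hat g_A-\hat g_\emptyset)(v,v),\tag{21}$$

which reproduces the main term of Eq. (20).

Let $m_1$ denote $m_A$ for a single face. We shall compare the normalized moments

$$R_X=\frac{\langle s_A\rangle}{M^k},\qquad \hat R_X=\frac{m_A}{m_1^k}=\exp\Big(-4\int\lfloor N_X/2\rfloor\,d\nu_\lambda\Big).\tag{22}$$

In $N_X$ the points of $X$ are counted with multiplicity. In particular, $0<\hat R_X\le1$ for $\lambda>0$.

*Bounds on $\hat R_X$.* Let $q_s(\rho)$ be the probability that the walk is back at its start at time $s$ and has reached distance $\rho>0$ from it. For $0<\lambda\le1$,

$$e^{-\lambda s}q_s(\rho)\le C\min(s,1/s)\exp\Big[-\frac{\lambda s}2-c\rho\Big(\sqrt\lambda+\frac1{\sqrt{1+s}}\Big)\Big].\tag{23}$$

For $s\le1$ this is a Poisson tail bound. For $s\ge1$, time reversal lets us assume that the distance is reached by time $s/2$. Doob's inequality bounds the probability of this by $Ce^{-\vartheta\rho+C\vartheta^2s}$ for $\vartheta\le1$, and the return costs $C/s$. The choice $\vartheta=c[\sqrt\lambda+(1+s)^{-1/2}]$ gives Eq. (23).

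A loop rooted at $v$ that winds around $x$ reaches distance $|x-v|$. Write $d_v=(\hat g_A-\hat g_\emptyset)(v,v)$. Integrating Eq. (23) gives, for $\lambda>0$:

- $\ln m_A\le C\ln\xi$ and $\sum_v|d_v|\le C\xi^2$;
- $|d_v|\le Ce^{-c\,{\rm dist}(v,A)/\xi}$ when ${\rm dist}(v,A)\ge\xi$;
- the loops winding around two given points at distance $\rho\ge\xi$ have measure at most $Ce^{-c\rho/\xi}$.

In a sector, the resolvent identity and Eq. (17) give $|d_v(\lambda)-d_v(|\lambda|)|\le C$. We use this bound directly for the $O(\xi^2)$ vertices within distance $\xi$ of $A$, and together with the two-constants theorem for the others. The result is $\sum_v|d_v(\lambda)|\le C\xi^2$.

Equation (21) thus continues $\ln m_A$ analytically to the sector. Integration along an arc gives $|\ln m_A(\lambda)-\ln m_A(|\lambda|)|\le C$. A further use of the two-constants theorem yields, throughout the sector,

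$$|\hat R_X|\le C,\qquad \left|\ln\frac{\hat R_X}{\hat R_{X_1}\hat R_{X_2}}\right|\le Ce^{-c\rho/\xi},\tag{24}$$

whenever $X$ splits into sublists $X_1,X_2$ at distance $\rho\ge\xi$. The cumulant $\hat\kappa$ formed from the moments $\hat R$ therefore satisfies

$$|\hat\kappa(X)|\le Ce^{-c\,{\rm diam}(X)/\xi}.\tag{25}$$

*Comparison with the spins.* We integrate Eq. (20) along the radius through $u$, both for $A$ and for a single face. On this radius $\xi(tu)^{-2}\ge\frac13[1-t+\xi(u)^{-2}]$.

For arbitrary $X$, start at the point where the length (13) equals $\xi_0$. There $\ln R_X$ and $\ln\hat R_X$ are bounded. Using $\eta\le1/\ln\xi$ along the path gives $|\ln(R_X/\hat R_X)|\le C\ln\ln\xi$. Hence

$$|R_X|\le C(\ln\xi)^C .\tag{26}$$

If all points of $X$ are at least $\xi^{1/2}$ apart, start instead where the length equals $\xi^{1/4}$. By Eqs. (12) and (24), both logarithms are $O(\xi^Ce^{-c\xi^{1/4}})$ there. Along the path $\eta\le\xi^{-\delta/4}$, so

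$$|R_X-\hat R_X|\le C\xi^{-\delta/4}\ln\xi .\tag{27}$$

Now divide the sum in Eq. (6) into three parts.

1. Lists of diameter above $\xi\ln^2\xi$ contribute $o(1)$ to the sums of both $\kappa/M^k$ and $\hat\kappa$, by Eqs. (12), (25) and (26).
2. Among the other lists, $O(\xi^{2k-3}\ln^{4k}\xi)$ have two points closer than $\xi^{1/2}$. For these we use Eqs. (24) and (26).
3. The remaining lists number $O(\xi^{2k-2}\ln^{4k}\xi)$, and Eq. (27) applies to them and to their sublists.

We conclude that

$$\frac{\chi_k}{M^k}=\sum_{x_2,\dots,x_k}\hat\kappa(X)+O(\xi^{2k-2-\delta/5}).\tag{28}$$

### D. The amplitude and its sign

Let $\lambda>0$. Measure lengths in units of $\ell=\sqrt{8/\lambda}$ and put $T=\lambda s$. Each coordinate of the walk has variance $8s=\ell^2T$. By the local limit theorem and the invariance principle for bridges (compare Ref. [16]), $\nu_\lambda$ tends to the massive Brownian loop measure

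$$\nu=\int d^2y\int_0^\infty\frac{e^{-T}\,dT}{2\pi T^2}\;\mathbb P^{\rm B}_{y,T},$$

where $\mathbb P^{\rm B}_{y,T}$ is the law of the standard Brownian bridge.

Let $x_i/\ell\to y_i$, with the $y_i$ distinct. A Brownian bridge almost surely avoids these points, so its winding numbers are almost surely locally constant functions of the path. Only loops winding around at least two points contribute to Eq. (22), and Eq. (23) supplies an integrable majorant for them. Hence $\hat R_X$ converges to $\exp(-4\int\lfloor N/2\rfloor\,d\nu)$, where $N$ counts the $y_i$ with odd winding number.

Let $\kappa^{\rm B}$ be the cumulant formed from these limiting moments, and define

$$I_k=(-1)^{k-1}\int\kappa^{\rm B}(0,y_2,\dots,y_k)\,d^2y_2\cdots d^2y_k,\qquad I_1=1.\tag{29}$$

By Eq. (25) the integral converges absolutely, and dominated convergence gives

$$(\lambda/8)^{k-1}\sum_{x_2,\dots,x_k}\hat\kappa(X)\longrightarrow(-1)^{k-1}I_k .\tag{30}$$

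The left-hand side is analytic and bounded in every sector, again by Eq. (25). Vitali's theorem therefore extends Eq. (30) uniformly to $|\arg\lambda|\le2\pi/3$.

We must show that $I_k\ne0$, since otherwise the exponent in Eq. (5) would be only an upper bound. Fix distinct points $y_1,\dots,y_k$ with $k\ge2$. For $W\subset\{1,\dots,k\}$ with $|W|\ge2$, let $\nu_W<\infty$ be the measure of the loops whose winding number is odd exactly at the points indexed by $W$. Put

$$w_I(t)=\exp\Big(2t\sum_{W:\ |W\cap I|\ {\rm odd}}\nu_W\Big).$$

The limiting moment of the sublist $I$ is $w_I(1)/\prod_{i\in I}w_{\{i\}}(1)$. Thus $\kappa^{\rm B}$ is a positive multiple of the cumulant of the $w_I(1)$.

Introduce the formal series

$$\Phi_t(\mathbf h)=\sum_Iw_I(t)\prod_{i\in I}(-\sinh h_i)\prod_{i\notin I}\cosh h_i,\qquad F_t=-\ln\Phi_t .$$

The coefficient of $h_1\cdots h_k$ in $F_1$ is $(-1)^{k-1}$ times that cumulant.

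Let $\mathbf h^W$ be $\mathbf h$ with the signs of the variables in $W$ reversed. Then $\partial_t\Phi_t=\sum_W\nu_W[\Phi_t(\mathbf h)-\Phi_t(\mathbf h^W)]$, and so

$$\partial_tF_t=\sum_W\nu_W\big(e^{F_t(\mathbf h)-F_t(\mathbf h^W)}-1\big),\qquad F_0=h_1+\dots+h_k .$$

The exponent is twice the sum of those terms of $F_t$ that have odd total degree in the variables of $W$. Each coefficient of $F_t$ thus obeys a linear equation whose source is a polynomial, with nonnegative coefficients, in the coefficients of lower degree. By induction on the degree, all coefficients are nonnegative and nondecreasing in $t$.

Keeping only $W=\{1,\dots,k\}$ shows that the coefficient of $h_1\cdots h_k$ in $F_1$ is at least $2^k\nu_{\{1,\dots,k\}}$. This is positive, because a Brownian loop can wind once around all the points. Hence $(-1)^{k-1}\kappa^{\rm B}>0$ at all distinct points, and $I_k>0$.

### E. Asymptotic forms of $\{a_{2n}\}$ and $\{b_{2n}\}$

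Equation (4) gives $M\sim(2/\lambda)^{1/8}$. Combining this with Eqs. (13), (28) and (30), we obtain for every $k\ge1$

$$\chi_k\sim(-1)^{k-1}\,2^{(5k-8)/16}\,I_k\,(1+u/u_c)^{1-9k/8},\tag{31}$$

uniformly as $u\to-u_c$ inside the disc $|u|<u_c$.

For $k=2$ this is the exponent $5/4$ of Ref. [8]. Its amplitude is $-2^{1/8}I_2$, where

$$I_2=\int\big(1-e^{-4\nu(\text{odd winding around both }0\text{ and }y)}\big)\,d^2y .$$

To extract the coefficients, let $k\ge2$ and $a=9k/8-1>1$. The difference of the two sides of Eq. (31) is $o(|1+u/u_c|^{-a})$ near $-u_c$. By Sec. III it is bounded in the rest of the disc.

On the circle $|u|=u_c(1-1/n)$, the integral of $|1+u/u_c|^{-a}$ is $O(n^{a-1})$. By Cauchy's formula, the difference therefore has coefficients $o(u_c^{-n}n^{a-1})$. The binomial series for the right-hand side of Eq. (31) now gives Eq. (5), with

$$A_k=\frac{2^{(5k-8)/16}\,I_k}{\Gamma(9k/8-1)} .\tag{32}$$

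For $k=1$ the same formula follows from Eq. (4) by singularity analysis [17]. For $k=0$, Eq. (3) gives $A_0=1/(2\sqrt2\pi)$.

We turn to the partition function. The Lee–Yang free energy [2] is

$$f=\frac1{16\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}\ln\big\{(1-u)^2[(1+u)^2-2u(\cos\theta_1+\cos\theta_2)]\big\}\,d\theta_1d\theta_2 .$$

It is continuous on the closed disc. We have $(1+u_c)^2=8u_c$ and $(1-u_c)^2=4u_c$. The average of $\ln(4+2\cos\theta_1+2\cos\theta_2)$ is $4\mathcal G/\pi$, where $\mathcal G$ is Catalan's constant. Hence $f(-u_c)=\frac14\ln(8u_c^2)+\mathcal G/\pi$.

For $k\ge2$, $\partial_h^ke^f$ equals $e^f\chi_k$ plus terms containing at least two field derivatives of $f$. By Eq. (31) these extra terms are $O(|1+u/u_c|^{2-9k/8})$. The Cauchy estimate above therefore applies again.

For $k=0$ and $1$, the explicit functions are analytic in a larger disc slit along $u\le-u_c$, and $f-f(-u_c)=O(|\lambda\ln\lambda|)$. Singularity analysis [17] then applies to $e^f$ and to $e^f(M-1)$. In all cases $k\ge0$,

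$$\partial_h^kb_{2n}\big|_{h=i\pi/2}\sim 8^{1/4}(\sqrt2-1)\,e^{\mathcal G/\pi}\;\partial_h^ka_{2n}\big|_{h=i\pi/2}.\tag{33}$$

At $k=0$ this identifies the numerical constant $0.105$ of Ref. [6] as $2^{-3/4}(\sqrt2-1)e^{\mathcal G/\pi}/\pi=0.1049\ldots$

## V. SUMMARY AND DISCUSSION

We have determined the asymptotic form of the low-temperature coefficients at every order in the field around $i(\pi/2)k_BT$, for both the free energy and the partition function. At each order the convergence radius is exactly $(\sqrt2-1)^2$, and the only singularity on the circle is the endpoint $-u_c$ of the Fisher zeros. The coefficients eventually alternate in sign, and each field derivative multiplies their size by a factor of order $n^{9/8}$.

The exponent $9/8$ has a simple origin. Each additional spin contributes a correlation area $\xi^2\propto(1+u/u_c)^{-1}$ and a magnetization $M\propto(1+u/u_c)^{-1/8}$. The positivity argument of Sec. IV D rules out any cancellation in the resulting amplitude.

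Two questions remain open. Our estimates are not uniform in $k$, so they do not give the asymptotic form at a fixed field different from $0$ and $i(\pi/2)k_BT$. In the zero field we have shown that $u_c$ is the only possible singularity on the critical circle at every order, but we have not derived the corresponding coefficient asymptotics.
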